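\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\dR}{\mathrm{d}}
\newcommand{\gog}{\mathfrak{g}}
\newcommand{\gos}{\mathfrak{s}}
\newcommand{\gou}{\mathfrak{u}}
\newcommand{\gop}{\mathfrak{p}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Ein}{\mathrm{Ein}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\half}{\tfrac12}
\newcommand{\pf}{\noindent\emph{Proof} --- }
\newcommand{\fin}{\hfill$\square$\medskip}

\title{A short proof of H\'elein's theorems\\ on dynamical principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

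\begin{document}
\maketitle

\noindent\textbf{Abstract} --- \emph{H\'elein has given variational principles for the Yang--Mills, Einstein--Yang--Mills and Einstein--Cartan equations in which the principal bundle is produced by the dynamics. We prove his three theorems together. In the frame dual to the unknown coframe, each Lagrangian is, up to a divergence, an affine function of the structure functions. A single integration by parts then gives the field equations of all three models, including those for the Lagrange multipliers. The curvature of the Kaluza--Klein metric is never computed. The original statements need a correction, which we justify by an example: the fibers are homogeneous spaces and need not be groups.}

\section{Introduction}

Gauge theories are usually set on a principal bundle chosen in advance. In \cite{H}, F.~H\'elein studies models where the bundle is part of the solution. They live on a manifold $\cF$ of dimension $N=n+r$. The fields include a coframe $\theta=\theta^\gos+\theta^\gog$, with values in the sum of an $n$-dimensional vector space $\gos$ and an $r$-dimensional Lie algebra $\gog$, and a dual $(N-2)$-form $\pi$. Each action contains the term
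\[
 \int_\cF\big\langle\pi\wedge(\dR\theta+\half[\theta\wedge\theta])\big\rangle .
\]
Most components of $\pi$ are Lagrange multipliers, which force $\cF$ to look locally like a principal bundle. They also appear as sources in the other equations, and one has to show that these sources vanish when the fibers are compact. The main result of \cite{H} consists of three theorems, one for each model, and we prove all three. Below, $\hG$ is the simply connected group with Lie algebra $\gog$.

\subsection{When a submersion is given}

Here $\theta^\gos$ is fixed, and comes from a pseudo-Riemannian manifold $\cX$ through a submersion $\cF\to\cX$.

\medskip\noindent\textbf{Theorem \ref{thYM}} (Theorem 4.1 of \cite{H}) --- \emph{Suppose that $\hG$ is compact, or that $\gog=u(1)$ and one fiber is compact. Then a complete critical point makes $\cF$ a fiber bundle over $\cX$ and defines a solution of the Yang--Mills equations.}

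\subsection{When no submersion is given}

Now $\theta^\gos$ is also unknown, and space-time is the set of leaves of the system $\theta^\gos=0$.

\medskip\noindent\textbf{Theorem \ref{thKK}} (Theorem 5.1 of \cite{H}) --- \emph{For a complete critical point of the Kaluza--Klein action, all the leaves are diffeomorphic to one quotient of $\hG$. In the compact case they are the fibers of a bundle, whose base carries a solution of the Einstein--Yang--Mills system.}

\medskip\noindent\textbf{Theorem \ref{thGrav}} (Theorem 6.1 of \cite{H}) --- \emph{A critical point of the gravity action is locally a Cartan connection. It solves a generalized Einstein--Cartan system whose sources are divergences along the leaves.}

\subsection{The main point: one formula for the first variation}

The proofs in \cite{H} first obtain an equation for $\dR\pi+\mathrm{ad}_\theta^*\wedge\pi$. They then change gauge and expand this $(N-1)$-form, model by model. In the Kaluza--Klein case they also need the Einstein tensor of the total space, computed from the connection found in \cite{H20}.

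We take as unknowns the frame $(X_I)$ dual to $\theta$ and the components of the other fields in this frame. Apart from the volume form, the frame then enters the Lagrangian only through the coefficients of the brackets $[X_I,X_J]$, and it does so affinely. The first variation (Lemma \ref{lemVar}) comes out already expanded. The Yang--Mills and Einstein--Cartan systems are obtained from it by substitution. For the Kaluza--Klein model we apply the same formula on $\cF$ and on the base, and subtract.

The fibration rests on one remark: the horizontal fields commute with the action of $\hG$, so the isotropy group is constant along their flow lines. We use no result of \cite{H}. The tools are flows of vector fields, covering spaces, and the theorems of Frobenius and Stokes.

\subsection{Further comments}

\subsubsection{Comparison of the statements}\label{compare}

We refer to the arXiv version of \cite{H} of October 2023, and to the precise statements in its Sections 4--6. Three points there must be corrected.
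\begin{enumerate}
\item In Theorems 4.1 and 5.1 the fibers are said to be groups. They are quotients $\Gamma\backslash\hG$, and $\Gamma$ need not be normal (Section \ref{secEx}). We obtain a fiber bundle and the field equations whether or not $\Gamma$ is normal. We obtain a principal bundle when it is, and this condition is necessary.
\item In Theorem 5.1, $\Gamma$ is discrete, but it may be infinite if $\hG$ is not compact.
\item The last term of our equation (\ref{YM2}) is printed in Theorem 4.1 with the opposite sign. Our sign agrees with \cite{H22}.
\end{enumerate}
Nothing else is weakened, and a few hypotheses are relaxed. One compact fiber suffices in the Maxwell case, the model space for gravity need not be symmetric, and the cancellation on a compact leaf requires no fibration.

\subsubsection{Earlier work}

The models and the cancellation of the sources are due to H\'elein \cite{H15,H20,H22,H} and to H\'elein and Vey \cite{HV}. The recent note \cite{H26} shortens the derivation of the Kaluza--Klein Euler--Lagrange equations by adding a multiplier. It stops at the equation for $\dR\pi+\mathrm{ad}_\theta^*\wedge\pi$ and relies on the earlier papers for the rest.

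The closest alternative approach is that of Pierard de Maujouy \cite{P22,P23}, for four-dimensional Einstein--Cartan--Dirac theory. He obtains the cancellation by testing the equations against equivariant variations. Lemma \ref{lemCancel} is a form of his idea, in which the test function is the source itself. He also studies horizontal curvature through the Lie algebra action that it defines \cite{P25}, a structure found in \cite{AM}. Our proof of Lemma \ref{lemBundle}(b) is the graph argument of Palais \cite{Pal}. The commutation of horizontal and vertical fields is already noted in \cite{H}.

Writing the gravitational Lagrangian in terms of structure functions is classical in teleparallel gravity, and was applied to the usual non-Abelian Kaluza--Klein ansatz in \cite{BGP}. That ansatz goes back to Kerner \cite{K}. Our contribution is the reduction of the three theorems, multipliers included, to Lemma \ref{lemVar}.

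\subsection{Content of the paper}

Section \ref{secTools} fixes the notation and proves the three lemmas common to all models. Sections \ref{secYM}, \ref{secKK} and \ref{secGrav} treat gauge theories, Kaluza--Klein theories and gravity. Section \ref{secEx} contains the examples.

\section{Notation and three useful lemmas}\label{secTools}

Manifolds are smooth and have no boundary. Fields are of class $C^2$. A \emph{critical point} is one at which the first variation vanishes for all compactly supported variations. The charts and group actions built below are $C^2$, and they are smooth if the fields are.

\subsection{Coframes and structure functions}

Let $\hG$ act linearly on $\gos$, and let $\gou=\gos\oplus\gog$ be the semidirect product, with $[\gos,\gos]=0$. We write $\Ad$ for the action of $\hG$ on $\gou$. Fix an adapted basis $(t_I)$, with structure constants $\bc^K_{IJ}$. The indices $a,b,c,d$ refer to $\gos$, the indices $i,j,k,l$ to $\gog$, and capitals to $\gou$. Repeated indices are summed. In all three models,
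\begin{equation}\label{U}
 \mathrm{ad}_\xi\ \hbox{ is traceless on $\gog$ and on $\gos$, for every }\xi\in\gog .
\end{equation}

Let $\theta=\theta^It_I$ be a coframe on $\cF$ and $(X_I)$ the dual frame. For $\xi\in\gou$ put $X_\xi=\xi^IX_I$. Divergences are taken with respect to $\mu=\theta^1\wedge\dots\wedge\theta^N$. Set
\[
 [X_I,X_J]=C^K_{IJ}X_K,\qquad \Theta=\dR\theta+\half[\theta\wedge\theta],\qquad \Theta^K_{IJ}=\Theta^K(X_I,X_J).
\]
Then
\begin{equation}\label{C}
 \dR\theta^K(X_I,X_J)=-C^K_{IJ},\qquad \Theta^K_{IJ}=\bc^K_{IJ}-C^K_{IJ},\qquad \dv X_I=-C^J_{IJ}=\Theta^J_{IJ}.
\end{equation}
We write $F^k_{ab}=\Theta^k_{ab}$. When metrics on $\gos$ and $\gog$ are given, they move the indices, and $|F|^2=\half F_k^{ab}F^k_{ab}$.

We call $\Theta$ \emph{horizontal} if $\Theta^K_{iJ}=0$ for all $K,i,J$. We call $\theta$ \emph{complete} if the fields $X_\xi$, $\xi\in\gog$, are complete. This follows from the $\gog$-completeness assumed in \cite{H}, which allows $\xi$ to depend on time.

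An $(N-2)$-form $\pi_K$ is determined by the functions $\pi_K^{IJ}$ such that $\pi_K\wedge\theta^I\wedge\theta^J=\pi_K^{IJ}\mu$, and
\[
 \pi_K\wedge\Theta^K=\half\pi_K^{IJ}\Theta^K_{IJ}\,\mu .
\]
We always use $\theta$ and the $\pi_K^{IJ}$ as independent variables.

For a function $f$ with values in a space of tensors over $\gou$, put $Df=\dR f+\theta^\gog\cdot f=(D_If)\theta^I$. Thus $D_af=X_af$ and $D_if=X_if+t_i\cdot f$. For example, if $w_K^{IJ}$ is skew in $I,J$, then (\ref{U}) gives
\begin{equation}\label{Dw}
 D_iw_K^{Ji}=X_iw_K^{Ji}+\bc^L_{Ki}w_L^{Ji}-\bc^J_{iL}w_K^{iL}.
\end{equation}

\subsection{The first variation}

\begin{lemm}\label{lemVar}
Let $w_K^{IJ}=-w_K^{JI}$ and $H$ be given $C^1$ functions, and let $\ell=\half w_K^{IJ}\Theta^K_{IJ}+H$. Fix $K$ and $J$, and vary only $\theta^K$, by $\delta\theta^K=f\theta^J$, where $f$ has compact support. Then $\delta\int\ell\mu=\int f\cE_K^J\mu$, with
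\begin{equation}\label{E0}
 \cE_K^J=\dv(w_K^{JI}X_I)-\half C^J_{IL}w_K^{IL}+C^L_{KI}w_L^{JI}+\ell\,\delta^J_K .
\end{equation}
If $\Theta$ is horizontal, this reads
\begin{equation}\label{E}
\boxed{\begin{aligned}
 \cE_K^J={}&D_iw_K^{Ji}+\half\bc^J_{il}w_K^{il}+(X_b+\Theta^d_{bd})w_K^{Jb}+\half\Theta^J_{bd}w_K^{bd}\\
 &+(\bc^L_{Kb}-\Theta^L_{Kb})w_L^{Jb}+\ell\,\delta^J_K .
\end{aligned}}
\end{equation}
\end{lemm}
\pf Up to a fixed function, $\ell$ equals $\half w_L^{IM}\dR\theta^L(X_I,X_M)$. We have
\[
 \delta(\dR\theta^K)=\dR f\wedge\theta^J+f\,\dR\theta^J,\qquad \delta X_J=-fX_K,\qquad \delta\mu=f\delta^J_K\,\mu,
\]
and the other $X_I$ do not vary. Hence
\[
 \delta\ell=w_K^{IJ}X_If-\half fC^J_{IL}w_K^{IL}+fC^L_{KI}w_L^{JI}.
\]
Integrating the first term by parts gives (\ref{E0}). To obtain (\ref{E}), substitute (\ref{C}), write $-\half\bc^J_{IL}w_K^{IL}=-\bc^J_{iL}w_K^{iL}+\half\bc^J_{il}w_K^{il}$, and use (\ref{Dw}).\fin

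\subsection{From horizontal curvature to a bundle}

\begin{lemm}\label{lemBundle}
Assume that $\Theta$ is horizontal.
\begin{enumerate}
\item[(a)] Let $\Sigma\subset\cF$ be a submanifold on which $\theta^\gos$ is a coframe, and let $A=\theta|_\Sigma$. Near each point of $\Sigma$ there is a chart $(x,g)$ of $\cF$, with values in $\Sigma\times\hG$, in which
\begin{equation}\label{normal}
 \theta=\Ad_{g^{-1}}A+g^{-1}\dR g .
\end{equation}
In particular $\theta^\gos=0$ defines a foliation, whose plaques are the level sets of $x$.
\item[(b)] If $\theta$ is complete, the fields $X_i$ generate a right action of $\hG$. Its orbits are the leaves and its isotropy groups are discrete. The pull-back of $\theta$ by $(x,g)\mapsto x\cdot g$ is given by (\ref{normal}) on all of $\Sigma\times\hG$.
\item[(c)] If moreover $[\gog,\gos]=0$ and $\cF$ is connected, the isotropy groups are all conjugate to one group $\Gamma$. If in addition one leaf is compact, the leaves are the fibers of a bundle over a manifold, with fiber $\Gamma\backslash\hG$. When $\Gamma$ is normal, this is a principal $\hG/\Gamma$-bundle with connection form $\theta^\gog$.
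\end{enumerate}
\end{lemm}
\pf (a) On $\cF\times\hG$ consider $\alpha=\Ad_g\theta-\dR g\,g^{-1}$. Its kernel is spanned by the fields $Z_\xi=(X_\xi,g\xi)$, $\xi\in\gog$. Gauge covariance of the curvature gives $\dR\alpha+\half[\alpha\wedge\alpha]=\Ad_g\Theta$, so the $Z_\xi$ annihilate $\dR\alpha$ as well as $\alpha$. Thus $\ker\alpha$ is integrable. Near $(y,1)$, its leaf through that point is the graph of a map $g\mapsto y\cdot g$, with $y\cdot\exp\xi=e^{X_\xi}(y)$.

Pull $\alpha$ back by $(x,g)\mapsto(x\cdot g,g)$, for $x\in\Sigma$. The vectors tangent to $\hG$ annihilate the resulting form and its differential. So it is a form in $x$ alone, and setting $g=1$ shows that it is $A$. This proves (\ref{normal}) for the pull-back of $\theta$ by $(x,g)\mapsto x\cdot g$. The right side of (\ref{normal}) is a coframe, so this map is a local diffeomorphism.

(b) Let $\mathcal L$ be a leaf of $\ker\alpha$, and let $V\subset\gog$ be a ball about $0$ on which $\exp$ is a diffeomorphism onto its image. The flows of the $Z_\xi$ are now bijections of $\mathcal L$. Therefore, for each $g$, the part of $\mathcal L$ above $g\exp V$ is the disjoint union of the sheets
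\[
 \{(e^{X_\xi}(y),\,g\exp\xi):\xi\in V\},\qquad (y,g)\in\mathcal L .
\]
So $\mathcal L\to\hG$ is a covering, hence a diffeomorphism. Thus $y\cdot g$ is defined for all $g$, and the argument of (a) applies on $\Sigma\times\hG$. Left translations of $\hG$ permute the leaves of $\ker\alpha$, which gives $(y\cdot g)\cdot h=y\cdot(gh)$. Each orbit map is a local diffeomorphism into a leaf of $\theta^\gos=0$. So the isotropy groups are discrete, and the orbits are open in the leaves, hence equal to them.

(c) For $\eta\in\gos$ we have $[X_i,X_\eta]=0$ by (\ref{C}), so $\hG$ preserves $X_\eta$. If $y(t)$ is an integral curve of $X_\eta$, so is $y(t)\cdot g$, and the two agree either for all $t$ or for none. Hence all points of the small transversal disc
\[
 \Sigma=\{e^{X_\eta}(y_0):\eta\in\gos,\ |\eta|<\varepsilon\}
\]
have the same isotropy group $\Gamma$ as $y_0$. We obtain an equivariant local diffeomorphism
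\[
 \Psi:\Sigma\times(\Gamma\backslash\hG)\longrightarrow\cF,\qquad (x,\Gamma g)\longmapsto x\cdot g .
\]
Its image is open. So the conjugacy class of the isotropy group is locally constant, hence constant.

Suppose that $\Gamma\backslash\hG$ is compact. Then $\Psi$ is injective for small $\varepsilon$. Otherwise, as $\varepsilon\to0$, pairs of distinct points with the same image would accumulate at a pair of points of $\{y_0\}\times(\Gamma\backslash\hG)$. These two points coincide, because $\Psi$ is injective on that set, and this contradicts local injectivity. The images of the maps $\Psi$ are thus product neighborhoods of the leaves. They are saturated and arbitrarily small, so the space of leaves is a Hausdorff manifold and the maps $\Psi$ are local trivializations. If $\Gamma$ is normal they are $\hG/\Gamma$-equivariant, and (\ref{normal}) shows that $\theta^\gog$ is a connection form.\fin

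\subsection{Reading an equation in a trivialization}\label{dico}

Our equations are written on $\cF$, while those of \cite{H} are written in a chart (\ref{normal}). The translation is the same for all of them. For a tensor-valued function $f$ put $\hat f=g\cdot f$. Since $\Ad_g\theta^\gog=A^\gog+\dR g\,g^{-1}$, we have
\[
 g\cdot Df=\dR\hat f+A^\gog\cdot\hat f .
\]
Let $(\partial_I)$ be the frame dual to $e=\Ad_g\theta$. Acting by $g$ on a tensor equation therefore makes the following replacements.
\begin{itemize}
\item $D_i$ becomes $\partial_i$, and $X_b$ becomes the covariant derivative $\partial_b+A^\gog(\partial_b)\cdot{}$.
\item $\pi_K^{IJ}$ becomes $p_K^{IJ}$, the components of $p=\Ad_g^*\pi$ in the coframe $e$. Here we use $\det\Ad_g=1$.
\item $\Theta^c_{ab}$ and $F^k_{ab}$ become the components, in the coframe $A^\gos$, of the torsion $\dR A^\gos+[A^\gog\wedge A^\gos]$ and of the curvature $\dR A^\gog+\half[A^\gog\wedge A^\gog]$.
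\item Invariant constant tensors are unchanged.
\end{itemize}
When reading equations in this way we choose $\Sigma$ smooth, so that $A$ is $C^2$.

We call $f$ \emph{basic} if $\hat f$ depends only on $x$ in each such chart. Then $D_if=0$. By the list above, $\Theta^K_{ab}$ and the invariant constant tensors are basic. So are the contracted products and the derivatives $X_bf$ of basic functions.

Suppose finally that $[\gog,\gos]=0$ and that $\gos$ has a metric $\mathsf b$. Then $\theta^\gos=A^\gos$, and $\mathbf g=\mathsf b_{ab}\theta^a\theta^b$ is a metric on $\Sigma$. Its Levi-Civita forms $\gamma^a{}_{bc}\theta^c$ satisfy $\Theta^a_{bc}=\gamma^a{}_{bc}-\gamma^a{}_{cb}$ and $\gamma^b{}_{bc}=0$. Let $\nabla_b$ be $X_b$ plus the action of these forms on the $\gos$-indices. In a chart it is the covariant derivative defined by $\mathbf g$ and $A^\gog$. For any $u^b$ and any skew $u^{ab}$, possibly with further $\gog$-indices, the two relations above give
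\begin{equation}\label{nabla}
 \nabla_bu^b=(X_b+\Theta^d_{bd})u^b,\qquad
 \nabla_bu^{ab}=(X_b+\Theta^d_{bd})u^{ab}+\half\Theta^a_{bd}u^{bd}.
\end{equation}

\subsection{Cancellation of the sources}

\begin{lemm}\label{lemCancel}
Assume that $\Theta$ is horizontal and that $\hG$ preserves a positive definite inner product on $\gou$. Let $w$ be $C^1$. If $S_K^a=D_iw_K^{ai}$ is basic, then $S$ vanishes on every compact leaf.
\end{lemm}
\pf Write $w^i=(w_K^{ai})_{K,a}$. Since $D_iS=0$, the invariance of the inner product and (\ref{U}) give $|S|^2=X_i\langle S,w^i\rangle$. By (\ref{C}) and (\ref{U}), the $X_i$ preserve the volume form $\theta^{n+1}\wedge\dots\wedge\theta^N$ of the leaf. So the integral of $|S|^2$ over a compact leaf is zero.\fin

\section{Gauge theories}\label{secYM}

\subsection{The model}

Let $(\cX,\mathbf g)$ be a connected pseudo-Riemannian $n$-manifold, and let $P:\cF\to\cX$ be a surjective submersion with connected fibers. Let $\gog$ act trivially on $\gos$ and carry an invariant positive definite metric. Locally on $\cX$, let $\theta^\gos$ be the pull-back of an orthonormal coframe. The fields are a $\gog$-valued 1-form $\theta^\gog$, such that $\theta^\gos+\theta^\gog$ is a coframe, and a $\gog^*$-valued $(N-2)$-form $\pi$. The action is
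\[
 \int_\cF\pi_k\wedge\Theta^k+\tfrac14\pi_k^{ab}\pi^k_{ab}\,\mu .
\]

\begin{theo}\label{thYM}
Let $(\theta^\gog,\pi)$ be a complete critical point. Assume either (i) that $\gog=u(1)$ and one fiber is compact, or (ii) that $\hG$ is compact.

Then $P$ is a fiber bundle with fiber $\Gamma\backslash\hG$. In case (i) this fiber is $U(1)$, and in case (ii) $\Gamma$ is finite. If $\Gamma$ is normal, as it is in case (i), then $P$ is a principal $\hG/\Gamma$-bundle with connection form $\theta^\gog$. In all cases $\theta$ has the local form (\ref{normal}), and
\begin{align}
 \nabla_bF_k^{ab}&=0,\label{YM1}\\
 \nabla_b\pi_k^{jb}+D_i\pi_k^{ji}+\half\bc^j_{il}\pi_k^{il}&=\half|F|^2\delta^j_k+\half F_k^{ab}F^j_{ab}.\label{YM2}
\end{align}
\end{theo}
By \S\ref{dico}, (\ref{YM1}) is the Yang--Mills equation for $A^\gog$ on $(\cX,\mathbf g)$.

\subsection{Proof of Theorem \ref{thYM}}

\noindent\textbf{Variation of $\pi$} --- The Lagrangian is $\ell\mu$, with $\ell=\half\pi_k^{IJ}\Theta^k_{IJ}+\frac14\pi_k^{ab}\pi^k_{ab}$. Hence
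\[
 \Theta^k_{iJ}=0,\qquad \pi_k^{ab}=-F_k^{ab},\qquad \ell=-\half|F|^2 .
\]
Since $\Theta^a=\dR\theta^a$ is pulled back from $\cX$, $\Theta$ is horizontal.

\medskip\noindent\textbf{Bundle structure} --- Apply Lemma \ref{lemBundle} above each connected open subset of $\cX$ which carries an orthonormal coframe. The leaves are the fibers of $P$. The fields $X_i$, and hence the action of $\hG$, do not depend on that coframe. As $\cX$ is connected, there is a single conjugacy class $\Gamma$, and $\Gamma\backslash\hG$ is compact in both cases. The assertions on $P$ follow.

\medskip\noindent\textbf{Variation of $\theta^\gog$} --- Lemma \ref{lemVar}, with $w_k=\pi_k$ and $w_a=0$, gives $\cE_k^J=0$. By (\ref{E}) and (\ref{nabla}), the equation $\cE_k^j=0$ is (\ref{YM2}), and $\cE_k^a=0$ is
\[
 D_i\pi_k^{ai}=\nabla_bF_k^{ab}.
\]
The right side is basic, so both sides vanish by Lemma \ref{lemCancel}.\fin

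\section{Kaluza--Klein theories}\label{secKK}

\subsection{The model}

Let $\gog$ act trivially on $\gos$, and let $\mathsf h=\mathsf b\oplus\mathsf k$ be an invariant nondegenerate symmetric form on $\gos\oplus\gog$. This implies (\ref{U}). The fields, on a connected manifold $\cF$, are a coframe $\theta$, an $so(\gou,\mathsf h)$-valued 1-form $\varphi$, and a $\gou^*$-valued $(N-2)$-form $\pi$ subject to $\pi_K^{ab}=0$. With $\Phi^{IJ}=\dR\varphi^{IJ}+\varphi^I{}_L\wedge\varphi^{LJ}$, the action is
\[
 \int_\cF\pi_K\wedge\Theta^K+\big(\half\Phi^{IJ}(X_I,X_J)-\Lambda_0\big)\mu .
\]
The middle term is the Palatini Lagrangian, written $\half\theta^{(N-2)}_{IJ}\wedge\Phi^{IJ}$ in \cite{H}. Let $\mathsf B$ be the Killing form of $\gog$, and put
\[
 \Lambda=\Lambda_0+\tfrac18\mathsf B_{ij}\mathsf k^{ij}=\Lambda_0-\tfrac18\bc_{kij}\bc^{kij}.
\]
The two expressions agree because $\bc_{kij}$ is totally skew.

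\begin{theo}\label{thKK}
Let $(\theta,\varphi,\pi)$ be a complete critical point. Then $\theta^\gos=0$ defines a foliation, and all its leaves are diffeomorphic to $\Gamma\backslash\hG$ for one discrete subgroup $\Gamma$.

Assume further that the leaves are compact and that $\gog$ is the Lie algebra of a compact group. This holds if $\Gamma\backslash\hG$ is a compact quotient group, and also if $\hG$ is compact, in which case $\Gamma$ is finite. Then:
\begin{enumerate}
\item[(i)] the leaves are the fibers of a bundle $\cF\to\cX$, which is a principal $\hG/\Gamma$-bundle if $\Gamma$ is normal;
\item[(ii)] $\mathbf g=\mathsf b_{ab}\theta^a\theta^b$ descends to a metric on $\cX$, and $\theta^\gog=\Ad_{g^{-1}}A^\gog+g^{-1}\dR g$ in the trivializations, where $A^\gog$ is a local 1-form on $\cX$;
\item[(iii)] $\mathbf g$ and $A^\gog$ solve the Einstein--Yang--Mills system
\[
 \Ein(\mathbf g)^a_c+\Lambda\delta^a_c=\half F^k_{cb}F_k^{ab}-\tfrac14|F|^2\delta^a_c,\qquad \nabla_bF_k^{ab}=0 .
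\]
\end{enumerate}
\end{theo}

\subsection{The Palatini term in a frame}

The next lemma is classical, and holds for any coframe in any dimension $N$. Write $\varphi^{IJ}=\varphi^{IJ}{}_K\theta^K$ and set
\begin{gather*}
 v^I=\varphi^{IJ}{}_J,\qquad \sigma_K^{IJ}=\varphi^{IJ}{}_K-v^I\delta^J_K+v^J\delta^I_K,\\
 q(\psi,\varphi)=\sigma(\psi)_K^{IJ}\varphi^K{}_{JI}=\psi^{IJK}\varphi_{KJI}-v(\psi)^Iv(\varphi)_I .
\end{gather*}
The bilinear form $q$ is symmetric.

\begin{lemm}\label{lemPal}
Up to a divergence, $\half\Phi^{IJ}(X_I,X_J)$ equals
\[
 \lambda=-\half\sigma_K^{IJ}C^K_{IJ}+\half q(\varphi,\varphi).
\]
As a function of $\varphi$, $\lambda$ is stationary at the Levi-Civita connection of $\mathsf h_{IJ}\theta^I\theta^J$, and only there if $N\neq2$. At this connection $\lambda=-\frac14\sigma_K^{IJ}C^K_{IJ}$, and the expression $\cE_K^J$ which Lemma \ref{lemVar} attaches to $\lambda$ is $-\Ein_K^J$.
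\end{lemm}
\pf Expanding $\Phi$ gives
\[
 \half\Phi^{IJ}(X_I,X_J)=X_Iv^I-\half\varphi^{IJ}{}_KC^K_{IJ}+\half q(\varphi,\varphi),
\]
and $X_Iv^I=\dv(v^IX_I)+v^IC^J_{IJ}$. This proves the first claim. The derivative of $\lambda$ in the direction $\psi$ is
\[
 \half\sigma(\psi)_K^{IJ}\big(\varphi^K{}_{JI}-\varphi^K{}_{IJ}-C^K_{IJ}\big),
\]
and the expression in parentheses is the torsion of $\varphi$. Since $\sigma_J^{IJ}=(2-N)v^I$, the map $\sigma$ is invertible for $N\neq2$. This proves the second claim. Taking $\psi=\varphi$ at a stationary point gives $q(\varphi,\varphi)=\half\sigma_K^{IJ}C^K_{IJ}$, hence the value of $\lambda$.

By stationarity, we may vary $\theta$ with the form $\varphi$ fixed, rather than its components. As $\delta X_J=-fX_K$, the variation of $\half\Phi^{IL}(X_I,X_L)\mu$ is then
\[
 f\big(-\Phi^{JL}(X_K,X_L)+\half\Phi^{IL}(X_I,X_L)\,\delta^J_K\big)\mu=-f\,\Ein^J_K\,\mu ,
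\]
which is the last claim.\fin

\subsection{Proof of Theorem \ref{thKK}}

By Lemma \ref{lemPal} we may take as Lagrangian $\ell\mu$, where
\[
 \ell=\half\pi_K^{IJ}\Theta^K_{IJ}+\lambda-\Lambda_0 .
\]
When the components of $\pi$ and $\varphi$ are fixed, this has the form required by Lemma \ref{lemVar}, with $w=\pi+\sigma$.

\medskip\noindent\textbf{Variation of $\pi$} --- The components $\pi_K^{iJ}$ are free, so $\Theta$ is horizontal. Lemma \ref{lemBundle} gives every assertion except (iii). Also $\pi_K^{IJ}\Theta^K_{IJ}=0$, because $\pi_K^{ab}=0$.

\medskip\noindent\textbf{Variation of $\varphi$} --- By Lemma \ref{lemPal}, $\varphi$ is the Levi-Civita connection. (If $N=2$, then $\sigma$ and $\lambda$ vanish identically, and we may replace $\varphi$ by that connection.) With $C_{KIJ}=\mathsf h_{KL}C^L_{IJ}$, Koszul's formula reads
\[
 \varphi_{IJK}=\half(C_{KIJ}+C_{JIK}-C_{IJK}),\qquad\hbox{so that}\quad v_I=C^J_{IJ}.
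\]
The only nonzero structure functions are $C^c_{ab}$, $C^k_{ab}=-F^k_{ab}$ and $C^k_{ij}=\bc^k_{ij}$. The $C^c_{ab}$ are those of the coframe $A^\gos$ on a transversal $\Sigma$. Let $\bar\sigma$ and $\bar\lambda$ be the quantities of Lemma \ref{lemPal} for this coframe and its Levi-Civita connection. Then
\[
 \sigma_c^{ab}=\bar\sigma_c^{ab},\qquad \sigma_k^{ab}=-\half F_k^{ab},\qquad \sigma_k^{ij}=-\half\bc_k{}^{ij}.
\]
Using $\pi_K^{ab}=0$ and $\lambda=-\frac14\sigma_K^{IJ}C^K_{IJ}$, we get
\begin{equation}\label{wKK}
 w_c^{ab}=\bar\sigma_c^{ab},\qquad w_k^{ab}=-\half F_k^{ab},\qquad \ell=\bar\lambda-\tfrac14|F|^2-\Lambda .
\end{equation}

\medskip\noindent\textbf{Variation of $\theta$} --- First apply Lemma \ref{lemPal} and (\ref{E}) on $\Sigma$, where there are no $\gog$-indices:
\[
 -\Ein(\mathbf g)^a_c=(X_b+\Theta^d_{bd})\bar\sigma_c^{ab}+\half\Theta^a_{bd}\bar\sigma_c^{bd}-\Theta^d_{cb}\bar\sigma_d^{ab}+\bar\lambda\,\delta^a_c .
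\]
Now insert (\ref{wKK}) in (\ref{E}) on $\cF$. The same four terms appear in $\cE_c^a$. So $\cE_c^a=0$ and $\cE_k^a=0$ become
\begin{align*}
 D_iw_c^{ai}&=\Ein(\mathbf g)^a_c+\Lambda\delta^a_c-\half F^k_{cb}F_k^{ab}+\tfrac14|F|^2\delta^a_c,\\
 D_iw_k^{ai}&=\half\nabla_bF_k^{ab}.
\end{align*}
The right sides are basic. Since $\gog$ is the Lie algebra of a compact group and acts trivially on $\gos$, Lemma \ref{lemCancel} applies, and they vanish.\fin

\section{Gravity theory}\label{secGrav}

\subsection{The model}

Let $\gop=\gos\oplus\gog$ be a unimodular Lie algebra, where $\gog$ is a unimodular subalgebra and $[\gog,\gos]\subset\gos$. Then (\ref{U}) holds. Our $\gog$, $\theta$ and $F$ are called $\mathfrak l$, $\varphi^\gop$ and $\Omega$ in this part of \cite{H}. The hypothesis $[\gos,\gos]\subset\gog$ made there is not needed. We write $[\cdot,\cdot]_\gop$ for the bracket of $\gop$, and keep $\bc$ and $\Theta$ for the semidirect product $\gou$. The two brackets differ only on $\gos\times\gos$.

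Fix a $\hG$-invariant tensor $\kappa_k^{ab}$, skew in $a,b$, and put $\kappa_c^{ab}=0$. The fields are a coframe $\theta$ and a $\gop^*$-valued $(N-2)$-form $\pi$ subject to $\pi_K^{ab}=\kappa_K^{ab}$. The action is
\[
 \int_\cF\pi_K\wedge\big(\dR\theta+\half[\theta\wedge\theta]_\gop\big)^K .
\]
Set
\[
 \Lambda=-\half\kappa_k^{ab}[t_a,t_b]_\gop^k,\qquad Q=\kappa_k^{ab}F^k_{ab}-2\Lambda,\qquad
 \mathring\Theta^a_{bc}=\Theta^a_{bc}+\delta^a_b\Theta^d_{cd}-\delta^a_c\Theta^d_{bd}.
\]

\begin{theo}\label{thGrav}
Let $(\theta,\pi)$ be a critical point.
\begin{enumerate}
\item[(i)] The system $\theta^\gos=0$ defines a foliation with $r$-dimensional leaves. Each point has a neighborhood whose plaques form an $n$-manifold $\Sigma$, and on which $\theta$ has the form (\ref{normal}).
\item[(ii)] $A^\gos$ is a coframe on $\Sigma$ and $A^\gog$ defines a connection on $T\Sigma$. For any invariant metric $\mathsf b$ on $\gos$, the tensor $\mathsf b_{ab}\theta^a\theta^b$ is the pull-back of the metric $\mathsf b_{ab}A^aA^b$, which this connection preserves.
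\item[(iii)] The following equations hold on $\cF$:
\begin{gather}
\begin{aligned}
 \half\kappa_K^{bc}F^j_{bc}+(X_b+\Theta^d_{bd})\pi_K^{jb}+\bc^a_{Kb}\pi_a^{jb}&+D_i\pi_K^{ji}+\half\bc^j_{il}\pi_K^{il}\\
 &=\Theta^L_{Kb}\pi_L^{jb}-\half Q\delta^j_K,
\end{aligned}\label{G1}\\
 \half\kappa_K^{bc}\mathring\Theta^a_{bc}+D_i\pi_K^{ai}=\Theta^l_{Kb}\kappa_l^{ab}-\half Q\delta^a_K .\label{G2}
\end{gather}
\item[(iv)] If the leaves are the fibers of a fibration $\cF\to\cX$, the metric and the connection are defined on all of $\cX$, so that these are equations on that bundle.
\end{enumerate}
\end{theo}
By \S\ref{dico}, (\ref{G1}) and (\ref{G2}) are the two equations of \cite[Theorem 6.1]{H}. With $T_K^a=D_i\pi_K^{ai}$, the second is the generalized Einstein--Cartan system
\begin{equation}\label{EC}
 -\half\kappa_k^{bc}\mathring\Theta^a_{bc}=T_k^a,\qquad
 F^l_{cb}\kappa_l^{ab}-\half F^l_{bd}\kappa_l^{bd}\delta^a_c+\Lambda\delta^a_c=T_c^a .
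\end{equation}

\begin{coro}[Corollary 6.1 of \cite{H}]\label{corGrav}
If $\hG$ is compact, then $T$ vanishes on every compact leaf. If the leaves are the noncompact fibers of a principal bundle with connection form $\theta^\gog$, and the first derivatives of $p_K^{ai}$ tend to zero at infinity in each fiber, then $T=0$.
\end{coro}

\subsection{Proofs}

\noindent\emph{Proof of Theorem \ref{thGrav}} --- Because of the constraint, the bracket on $\gos\times\gos$ contributes only a constant. The Lagrangian is $\ell\mu$, with $\ell=\half\pi_K^{IJ}\Theta^K_{IJ}-\Lambda$.

Varying the free components $\pi_K^{iJ}$ shows that $\Theta$ is horizontal, and so $\ell=\half Q$. Lemma \ref{lemBundle}(a) gives (i), and (ii) follows from (\ref{normal}) and the invariance of $\mathsf b$.

Varying $\theta$ gives $\cE_K^J=0$, with $w=\pi$ in (\ref{E}). For $J=j$ this is (\ref{G1}). For $J=a$ it is (\ref{G2}), since $X_b\kappa_K^{ab}=0$, $\bc^a_{il}=0$ and $\bc^L_{Kb}\kappa_L^{ab}=\bc^c_{Kb}\kappa_c^{ab}=0$.

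For (iv), let $\tilde U$ denote the lift to $\ker\theta^\gog$ of a vector field $U$ on $\cX$. By \S\ref{dico}, in every chart the metric and the connection $\nabla^A$ of (ii) are given by
\[
 \mathbf g(U,W)=\mathsf b\big(\theta^\gos(\tilde U),\theta^\gos(\tilde W)\big),\qquad
 \theta^\gos\big(\widetilde{\nabla^A_UW}\big)=\tilde U\big(\theta^\gos(\tilde W)\big).
\]
These formulas involve no chart. The values they assign to $\mathbf g(U,W)$ and $\nabla^A_UW$ are locally constant along each fiber, hence constant, since leaves are connected.\fin

\noindent\emph{Proof of Corollary \ref{corGrav}} --- By (\ref{EC}), $T$ is basic. In the first case Lemma \ref{lemCancel} applies. In the second, $\hat T_K^a=\partial_ip_K^{ai}$ is constant on each fiber and tends to zero at infinity.\fin

\section{Examples}\label{secEx}

We justify the first two corrections of \S\ref{compare}. Suppose that the leaves are the fibers of a principal $G$-bundle with connection form $\theta^\gog$. Then the $X_i$ are its fundamental fields, and $\Gamma$ is the kernel of $\hG\to G$. So $\Gamma$ must be normal.

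The field equations do not imply this. Take $\hG=SU(2)$, with the metric of the unit sphere, and let $\Gamma$ be a subgroup of order $3$. The form $g^{-1}\dR g$ descends to a form $\theta^\gog$ on the lens space $L=\Gamma\backslash SU(2)$, with $\Theta^\gog=0$. The manifold $L$ is not diffeomorphic to $SU(2)$ or to $SO(3)$, since its fundamental group has order $3$. It is nevertheless the fiber of complete critical points of both models.
\begin{itemize}
\item \emph{Gauge theory.} Take $\cF=\R^n\times L$ and $\pi=0$. Each term of the action is quadratic in $(\pi,\Theta^\gog)$, so this is a critical point.
\item \emph{Kaluza--Klein theory.} Take $\cF=S^3\times L$, with $\theta^\gos$ a global orthonormal coframe of the unit sphere $S^3$. Let $\pi=0$, let $\varphi$ be the Levi-Civita connection, and let $\Lambda_0=4$. Then $\Theta$ is horizontal and the product metric has $\Ein^J_K=-4\delta^J_K$. By Lemma \ref{lemPal} this is a critical point. Here $\Lambda=4-3=1$ and $\Ein(S^3)^a_c=-\delta^a_c$, in agreement with Theorem \ref{thKK}.
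\end{itemize}
Finally, take $\hG=\R$ and the flat manifold $\R^n\times S^1$, with its standard coframe and with $\pi=0$, $\varphi=0$, $\Lambda_0=0$. This is a complete Kaluza--Klein critical point for which $\Gamma$ is infinite.

\end{document}
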